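\documentclass[pra,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rb}{\bar r}

\begin{document}

\title{Dark matter solitons in the Schwarzschild metric beyond the highly nonlocal approximation: breaking time and a relativistic threshold for complete disruption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A self-gravitating condensate of bosonic dark matter is expected to break up near a black hole. Existing analytical treatments replace its self-gravity by a fixed parabolic well, or assume a weak or static tide. Here we keep the full Schr\"odinger--Poisson nonlinearity and follow the soliton, with proofs, from infinity through the region of strong tides. The soliton survives until the orbital radius $R$ is of the order of the tidal radius $R_t$, however far away it is released. In a radial fall it breaks at a time given by an exact scaling law, and is then stretched as $R^{-1/2}$ and squeezed as $R^{1/2}$. In a flyby with pericenter $R_p\ll R_t$, the outgoing state depends only on one number, $\chi\sim R_sR_t^{1/2}/R_p^{3/2}$, where $R_s$ is the Schwarzschild radius. For small $\chi$ the damage saturates, although the peak tide diverges. For large $\chi$, relativistic precession disperses the whole condensate and leaves no remnant. We also give a closed-form signature of the flyby for a trapped atomic gas.
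\end{abstract}

\maketitle

\section{Introduction}

If dark matter (DM) consists of light bosons, it can form Bose--Einstein condensates (BECs) in which wave pressure balances gravity~\cite{Hui}. Whether these solitons survive depends on the tides they meet. Dieli and Conti~\cite{DC} studied a soliton falling radially into a Schwarzschild black hole (BH) and predicted a breaking time, followed by exponential growth of the width. They used the highly nonlocal approximation (HNA), which replaces self-gravity by a fixed parabolic well. This step is uncontrolled, because the Newtonian potential varies on the same scale as the density. A fixed well also cannot release particles or weaken as the condensate spreads.

Other analytical work treats tunneling in a static tide~\cite{Hui,HL,LLS} or the linear response on a circular Kerr orbit~\cite{Maeda}. Nonlinear disruption has been studied numerically~\cite{Du,Bai}. The closest rigorous results describe solitons in one another's field at large separation, where tides stay weak~\cite{KMR,Wu}.

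Deep encounters are better explored for stars. If internal forces are switched off by hand at the tidal radius, the Newtonian outcome becomes independent of the pericenter~\cite{SKR,SSL}. Simulations show that self-gravity can nevertheless rebuild a core afterwards, and Ref.~\cite{NC} leaves open whether relativity helps or hinders this. Differential precession is also known to widen stellar debris streams~\cite{EK,nozzle}.

Here we remove the HNA and keep self-gravity at all times. We prove that the soliton survives the approach (Theorem~\ref{th1}). We then establish the breaking-time law of Ref.~\cite{DC} for the nonlinear equation, and show that the later growth is a power law (Theorem~\ref{th2}). Our main result (Theorem~\ref{th3}) extends the analysis from the radial fall to deep flybys. Their outcome is decided by the ratio of the pericenter to
\begin{equation}
R_\chi=\tfrac12(3\pi)^{2/3}R_s^{2/3}R_t^{1/3}.
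\label{Rchi}
\end{equation}
Outside this radius the damage saturates, and well inside it the disruption is complete. To our knowledge, neither this threshold nor a proof of either regime has been given for a self-gravitating condensate.

Section~\ref{model} defines the model, and Sec.~\ref{metric} solves geodesic deviation through the pericenter. Section~\ref{self} contains the estimates that replace the HNA. The theorems are derived in Sec.~\ref{evol}. Sections~\ref{astro} and~\ref{lab} discuss astrophysical scales and a laboratory analog, and Sec.~\ref{concl} concludes.

\section{Model and methods}\label{model}

\subsection{The condensate in Fermi normal coordinates}

Consider a BEC of total mass $M$, made of bosons of mass $m$, falling freely near a BH of mass $M_{BH}\gg M$. We measure internal lengths in units of $a$, proper time in units of $1/\Omega$, and orbital radii in units of $R_t$, where
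\begin{equation}
a=\frac{\hbar^2}{GMm^2},\qquad \Omega=\frac{G^2M^2m^3}{\hbar^3},\qquad R_t=a\Big(\frac{M_{BH}}{M}\Big)^{1/3}.
\end{equation}
In Fermi normal coordinates the wave function obeys~\cite{DC,Maeda}
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+V\psi+\Phi[\psi]\psi,\qquad
V=\tfrac12\,x\cdot K(t)x,\qquad \Phi[\psi]=-|x|^{-1}*|\psi|^2,
\label{SP}
\end{equation}
with $\|\psi\|=1$. Here $K$ is the tidal tensor and the Newtonian kernel is unscreened. All our theorems are statements about Eq.~\eqref{SP}.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, the latter antilinear in its first entry. We work in the space $\Sigma$ with norm $\|\psi\|_\Sigma^2=\|\psi\|^2+\|\nabla\psi\|^2+\|x\psi\|^2$. The letter $C$ and the small quantities $c_0,c_1,\dots$ denote positive constants.

Hardy's inequality gives
\begin{equation}
\|\Phi[\psi]\|_\infty\le2\|\psi\|\,\big\|\nabla|\psi|\big\|,\qquad
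\big\||x|^{-1}*(fg)\big\|_{W^{1,\infty}}\le C\|f\|_{H^1}\|g\|_{H^1}.
\label{Hardy}
\end{equation}
The nonlinearity is therefore locally Lipschitz in $\Sigma$. Gronwall's inequality, applied to the internal energy plus $\|x\psi\|^2$, shows that solutions exist as long as $K$ is continuous (compare Ref.~\cite{Carles}). They depend continuously in $\Sigma$ on the data and on $K$, and even data remain even under $x\to-x$.

The soliton $Q$ is the positive radial minimizer of the energy at $K=0$ and unit norm~\cite{Lieb}. It is smooth, decays exponentially, and satisfies $-\frac12\nabla^2Q+\Phi[Q]Q=-\omega Q$ with $\omega>0$. We measure its survival by the fidelity $|\langle Q,\psi\rangle|^2$ and by the concentration
\begin{equation}
\mathcal C(\psi)=\sup_{x_0}\int_{|x-x_0|<1}|\psi|^2\,d^3x .
\end{equation}
The concentration detects a remnant wherever it sits and however it moves.

\subsection{Jacobi fields and the profile}

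A Jacobi field is a solution of $\ddot J=-KJ$. It defines the operator $\hat J=J\cdot p-\dot J\cdot x$, with $p=-i\nabla$, which is an invariant of the linear part of Eq.~\eqref{SP}~\cite{MMT}. Such operators are a standard tool for nonlinear equations with quadratic potentials~\cite{Carles,KM}.

Call six Jacobi fields $A_j,B_j$ ($j=1,2,3$) a \emph{canonical basis} if $A_j\cdot\dot B_k-\dot A_j\cdot B_k=\delta_{jk}$ and the $AA$ and $BB$ Wronskians vanish. Then $[\hat A_j,\hat B_k]=i\delta_{jk}$ and
\begin{equation}
x=\sum_j\big(B_j\hat A_j-A_j\hat B_j\big).
\label{xAB}
\end{equation}
There is a unitary solution operator $U(t)$ of the linear equation such that $U^{-1}\hat A_jU=\xi_j$ and $U^{-1}\hat B_jU=-i\partial/\partial\xi_j$. Up to a phase, $U(t)$ is the metaplectic operator fixed by the basis and its derivative at time $t$, and it depends on them continuously in the strong topology of $\Sigma$~\cite{Folland}.

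We call $w=U^{-1}\psi$ the \emph{profile}. It changes only through self-gravity:
\begin{equation}
i\dot w=\mathcal N_t(w)\equiv U^{-1}\big(\Phi[Uw]\,Uw\big),\qquad
\|w\|_\Sigma^2=\|\psi\|^2+\sum_j\big(\|\hat A_j\psi\|^2+\|\hat B_j\psi\|^2\big).
\label{profile}
\end{equation}

\section{Schwarzschild metric}\label{metric}

We consider geodesics that start from rest at infinity with specific angular momentum $L$. Put $r=R/R_t$, $r_s=R_s/R_t$ and $\ell=L/(\Omega R_t^2)$, and take $\ell,r_s\le1$. Then
\begin{equation}
\dot r^2=\frac2r-\frac{\ell^2}{r^2}+\frac{r_s\ell^2}{r^3},\qquad \dot\varphi=\frac{\ell}{r^2}.
\label{orbit}
\end{equation}
With $q^2=r^2+r_s\ell^2/2$, the tidal tensor is~\cite{Marck}
\begin{equation}
K=\frac1{r^3}\Big[I-\frac{3q^2}{r^2}\,e_1e_1^T+3\Big(\frac{q^2}{r^2}-1\Big)e_3e_3^T\Big].
\label{tidal}
\end{equation}
The vector $e_3$ is constant and normal to the orbit. In the parallel-transported frame the other two axes rotate as $\dot e_1=(\ell/q^2)e_2$ and $\dot e_2=-(\ell/q^2)e_1$.

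\subsection{Radial fall}

For $\ell=0$ we have $r=\rb(t)\equiv(9t^2/2)^{1/3}$ and $K=\bar K\equiv\frac{2}{9t^2}\,\mathrm{diag}(-2,1,1)$, with the singularity at $t=0$. Equation~\eqref{SP} then contains no parameter at all. On each half-line $t\ne0$, a canonical basis is
\begin{equation}
\bar A_1=\dot{\rb}\,e_1,\qquad \bar B_1=\frac{\rb^2}{5}e_1,\qquad
\bar A_j=\rb\,e_j,\qquad \bar B_j=-\frac{3t}{\rb}e_j\quad(j=2,3).
\label{radial}
\end{equation}
We call it the radial basis. Note that $|\bar A_1|=\sqrt{2/\rb}$ and $|\bar B_{2,3}|=\sqrt{2\rb}$.

\subsection{Flyby}

The orbit escapes capture if $\delta\equiv r_s/\ell^2<1/8$. We fix any $\delta_0<1/8$ and assume $0\le\delta\le\delta_0$; constants may depend on $\delta_0$. Newtonian gravity is the case $\delta=0$. We put the pericenter $r_p=R_p/R_t$ at $t=0$ and define
\begin{equation}
\chi=\frac{3\pi r_s}{\ell^3}=\Big(\frac{R_\chi}{R_p}\Big)^{3/2}\Big(1-\frac{R_s}{R_p}\Big)^{3/2}.
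\label{chi}
\end{equation}
The second form follows from $\ell^2=2r_p/(1-r_s/r_p)$, and its last factor lies between $2^{-3/2}$ and $1$. A deep flyby means $\ell\to0$.

In the variables $r=\ell^2\rho$ and $t=\ell^3s$, Eq.~\eqref{orbit} reads $\rho'^2=2/\rho-1/\rho^2+\delta/\rho^3$. Its turning point is a simple root. Uniformly in $\delta$, therefore, $\rho$ is comparable to $(1+|s|)^{2/3}$ and asymptotic to $(9s^2/2)^{1/3}$.

It follows that $r\to\rb$ and $K\to\bar K$ as $\ell\to0$, locally uniformly in $t\neq0$. Here and below, each leg of the orbit is referred to the parallel frame that agrees with $(e_j)$ at its far end.

Substituting $1/\rho=\sin^2\alpha/\rho(0)$, the total angle swept by the orbit is
\begin{equation}
\Theta(\delta)=4\int_0^{\pi/2}\frac{d\alpha}{\sqrt{1-y(1+\sin^2\alpha)}},\qquad y=\frac{1-\sqrt{1-8\delta}}{2}.
\end{equation}
Since $dy/d\delta\ge2$, we have $\Theta'\ge3\pi$ and $\Theta=2\pi+3\pi\delta+O(\delta^2)$. At fixed $r_s$ this gives
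\begin{equation}
\partial_\ell\Theta\le-2\chi,\qquad \partial_\ell\Theta=-2\chi\,[1+O(\delta)].
\label{dTheta}
\end{equation}

We now construct a canonical basis. Its Newtonian counterpart appears in Ref.~\cite{SKR}. Equation~\eqref{orbit} implies
\begin{equation}
\ddot r-\frac{\ell^2}{r^3}=-K_{33}\,r,\qquad \ddot q=\frac{\ell^2}{q^3}-\frac q{r^3},\qquad \dot q^2+\frac{\ell^2}{q^2}=\frac2r .
\end{equation}
By the first identity, with $\varphi$ measured from the incoming asymptote, two vertical Jacobi fields with unit Wronskian are
\begin{equation}
A_3=r\cos\varphi\;e_3,\qquad B_3=\ell^{-1}r\sin\varphi\;e_3 .
\label{vertical}
\end{equation}
By the second, both $qe_1$ and $qe_2$ solve $\ddot Y=-Y/r^3$. Differentiating this equation for $qe_1$ and using Eq.~\eqref{tidal}, we find two in-plane Jacobi fields with zero Wronskian,
\begin{equation}
A_1=\frac{d}{dt}(qe_1)=\dot q\,e_1+\frac\ell q\,e_2,\qquad A_2=q\,e_2 .
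\end{equation}
They come from the time-translation and rotation symmetries of the metric.

Let $\mathsf A$ be the $2\times2$ matrix with columns $A_1,A_2$. Reduction of order completes the canonical basis as $(B_1,B_2)=\mathsf AZ$, where $Z$ is any symmetric primitive of
\begin{equation}
\dot Z=(\mathsf A^T\mathsf A)^{-1}=\frac1{r^2\dot r^2}\begin{pmatrix}q^2&-\ell\\-\ell&2/r\end{pmatrix}.
\label{Z}
\end{equation}
The right side is even in $t$, so its double pole at $t=0$ has no residue and $Z$ is meromorphic there. Then $\mathsf AZ$ is a meromorphic solution of a regular equation, and hence is itself regular. We choose $Z_{11}$ and $Z_{12}$ odd, and $Z_{22}(-\infty)=0$.

By scaling, $Z_{11}/\ell^5$ and $Z_{12}/\ell^2$ depend only on $s$ and $\delta$. Integrating Eq.~\eqref{Z} for $|s|\to\infty$ gives, uniformly in $\delta$,
\begin{equation}
Z_{11}\sim\frac{3}{10}\,t\,r,\qquad Z_{12}\sim-\frac{3\ell t}{2r}.
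\label{Zasym}
\end{equation}
To find $Z_{22}$, write $\Theta=\int\ell\,dr/(r^2\dot r)$ on a contour that comes from $r=+\infty$, circles $r_p$ and returns. At fixed $r$ we have $\partial_\ell[\ell/(r^2\dot r)]=2/(r^3\dot r^3)$, so $\partial_\ell\Theta=Z_{22}(+\infty)$. Hence
\begin{equation}
Z_{22}=\int_{-\infty}^t\frac{2\,dt'}{r^3\dot r^2}\quad(t<0),\qquad
Z_{22}=\partial_\ell\Theta-\int_t^\infty\frac{2\,dt'}{r^3\dot r^2}\quad(t>0).
\label{Z22}
\end{equation}

Three properties of this basis will be used.

\emph{(a)} At all times, $|A_2|\ge r$, $|A_3|^2+|B_3|^2\ge r^2$, and $r\ge c_0\rb$.

\emph{(b)} As $\ell\to0$, the basis tends to the radial basis for $t<0$. If also $\chi\to\chi_0<\infty$, then for $t>0$ it tends to the radial basis with the replacement
\begin{equation}
\bar B_j\to\bar B_j+\sigma_j\chi_0\bar A_j,\qquad \sigma_2=-2,\quad\sigma_3=1 .
\label{shear}
\end{equation}
Indeed, as $\ell\to0$, the integrals in Eq.~\eqref{Z22} tend to $3|t|/\rb^2$. So does $\ell^{-1}$ times the angle between the orbit and the nearer asymptote. If $\chi$ is bounded then $\delta=O(\ell)$, so $\partial_\ell\Theta\to-2\chi_0$ and $(\Theta-2\pi)/\ell\to\chi_0$. Inserting these limits and Eq.~\eqref{Zasym} in the basis gives the claim. The convergence is locally uniform in $t\ne0$, and extends to derivatives because $\ddot J=-KJ$.

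\emph{(c)} There is a constant $s_1$ such that, for $t\ge s_1\ell^3$,
\begin{equation}
|B_1|\ge c_1r^2,\qquad |B_2|\ge2\chi r .
\end{equation}
The first bound holds because $e_1\cdot B_1=Z_{11}\dot q\sim r^2/5$. For the second, both terms of $e_2\cdot B_2=Z_{12}\ell/q+Z_{22}q$ are negative, and $Z_{22}\le-2\chi$.

\section{Self-gravity without the highly nonlocal approximation}\label{self}

\subsection{Far from equilibrium}

For any three functions,
\begin{equation}
\big\|(|x|^{-1}*|fg|)\,h\big\|\le\|f\|\;\|\Phi[g]\|_\infty^{1/2}\,\|\Phi[h]\|_\infty^{1/2}.
\label{tri}
\end{equation}
To see this, pair the left side with $\zeta\in L^2$. Then apply the Cauchy--Schwarz inequality to the product $|f(x')h(x)|\cdot|g(x')\zeta(x)|$, with the measure $d^3x\,d^3x'/|x-x'|$.

The operators $\hat J$ obey the product rule $J\cdot p\,(\bar fg)=\bar f\,\hat Jg-g\,\overline{\hat Jf}$. With Eq.~\eqref{tri} this gives $\|\hat J(\Phi\psi)\|\le3\|\Phi\|_\infty\|\hat J\psi\|$, and so
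\begin{equation}
\|\dot w\|_\Sigma\le3\,\|\Phi[\psi]\|_\infty\,\|w\|_\Sigma .
\label{wdot}
\end{equation}

Next we show that tidal stretching weakens $\Phi$. Pointwise, $\big|J\cdot\nabla|\psi|\big|\le|\hat J\psi|$, because $\dot J\cdot x$ is real. Take an in-plane basis field $J$ and a vertical one $J'$, and let $y_1,y_2$ be the coordinates along them. We use $|y|^{-1}\le|y_1|^{-3/4}|y_2|^{-1/4}$ and, in each variable, the one-dimensional operator inequality $|y|^{-\theta}\le C_\theta|p|^\theta$, valid for $0<\theta<1$~\cite{Herbst}. H\"older's inequality in Fourier space then yields
\begin{equation}
\|\Phi[\psi]\|_\infty\le C\,\big\|\partial_{y_1}|\psi|\big\|^{3/4}\big\|\partial_{y_2}|\psi|\big\|^{1/4}\|\psi\|
\le C\beta(t)\|w\|_\Sigma^2,\qquad \beta=\min_{J,J'}|J|^{-3/4}|J'|^{-1/4}.
\label{beta}
\end{equation}
Since $\mathcal N_t$ is cubic, the product rule and Eqs.~\eqref{tri} and~\eqref{beta} also give
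\begin{equation}
\|\mathcal N_t(w)-\mathcal N_t(\tilde w)\|_\Sigma\le C\beta(t)\big(\|w\|_\Sigma+\|\tilde w\|_\Sigma\big)^2\|w-\tilde w\|_\Sigma .
\label{Lip}
\end{equation}

Finally, let $n(y_1)$ be the integral of $|\psi|^2$ over a plane normal to a basis field $J$. For $\|\psi\|=1$ we have $n\le\frac12\int|n'|\le\big\|\partial_{y_1}|\psi|\big\|$, so
\begin{equation}
\sup n\le\frac{\|w\|_\Sigma}{|J|},\qquad \mathcal C(\psi)\le\frac{2\|w\|_\Sigma}{|J|}.
\label{slab}
\end{equation}

\subsection{Near the soliton}

The second variation of the energy plus $\omega\|\psi\|^2$ at $Q$ is
\begin{equation}
\mathcal L(\eta)=\tfrac12\|\nabla\eta\|^2+\omega\|\eta\|^2+\int\Phi[Q]\,|\eta|^2-2\iint\frac{(Q\re\eta)(x)\,(Q\re\eta)(x')}{|x-x'|}.
\end{equation}
Its last two terms are compact forms on $H^1$. Write $\mathcal L=\langle\re\eta,L_+\re\eta\rangle+\langle\im\eta,L_-\im\eta\rangle$. Since $Q>0$, we have $L_-\ge0$ with kernel spanned by $Q$. Lenzmann proved that the kernel of $L_+$ is spanned by the $\partial_jQ$~\cite{Lenzmann}.

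We restrict $\mathcal L$ to even $\eta$ with $\langle Q,\eta\rangle=0$, and follow Weinstein's argument~\cite{Weinstein}. On this space $\mathcal L\ge0$, because $Q$ is a minimizer. A real null vector would satisfy $L_+\eta=\kappa Q$. Pair this equation with $2Q+x\cdot\nabla Q$, which $L_+$ maps to $-2\omega Q$ and whose product with $Q$ is $1/2$. This gives $\kappa=0$, so $\eta$ is odd and must vanish. By compactness,
\begin{equation}
\mathcal L(\eta)\ge c_2\|\eta\|_{H^1}^2 .
\label{coerc}
\end{equation}

We also need a sharp constant far from the core. For every $\epsilon>0$ there is a radius $\Lambda$ such that, on the same space,
\begin{equation}
\tfrac12\int_{|x|>\Lambda}|\nabla\eta|^2\le(1+\epsilon)\,\mathcal L(\eta).
\label{far}
\end{equation}
Suppose this failed for $\Lambda_n\to\infty$, with $\|\eta_n\|_{H^1}=1$ and $\eta_n\rightharpoonup\eta$ weakly. The compact terms converge, so
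\begin{equation*}
\mathcal L(\eta_n)\ge\mathcal L(\eta)+\tfrac12\|\nabla(\eta_n-\eta)\|^2-o(1)\ge\tfrac12\int_{|x|>\Lambda_n}|\nabla\eta_n|^2-o(1).
\end{equation*}
This would force $\mathcal L(\eta_n)\to0$, in contradiction with Eq.~\eqref{coerc}.

\section{Time evolution of the DM condensate}\label{evol}

\subsection{The approach}

The tidal potential is unbounded, so it accelerates stripped particles, and the usual orbital stability of $Q$ does not apply. We use an energy method in the spirit of Ref.~\cite{KMR}, but compute its growth rate sharply. Deviations will turn out to grow more slowly than the tide itself, so that early errors are forgotten.

Define
\begin{equation}
W=\frac{|x|^2}{r^3},\qquad \|\eta\|_r^2=\|\eta\|_{H^1}^2+\langle\eta,W\eta\rangle,\qquad d_r(f,g)=\min_\theta\|f-e^{i\theta}g\|_r .
\end{equation}
On the incoming leg, as $r\to\infty$ and uniformly in $\ell,r_s\le1$,
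\begin{equation}
\lambda\equiv-\frac{\dot r}{r}=\frac{\sqrt2+o(1)}{r^{3/2}},\qquad \|K\|=\frac{2+o(1)}{r^3},\qquad \|\dot K\|\le\frac{C\lambda}{r^3}.
\end{equation}
Let
\begin{equation*}
S(u)=\int\Big[\tfrac12|\nabla u|^2+\big(V+\omega+\tfrac12\Phi[u]\big)|u|^2\Big],\qquad
F(u)=\big(-\tfrac12\nabla^2+V+\omega+\Phi[u]\big)u .
\end{equation*}

We compare an even solution $\psi$ with a reference $g$ of one of two kinds.
\begin{itemize}
\item[(I)] $g=Q$.
\item[(II)] $g=e^{-i\omega t}\tilde\psi$, where $\tilde\psi$ is an even solution with $d_r(\tilde\psi,Q)\le Cr^{-3}$.
\end{itemize}
The defect $f=F(g)-i\dot g$ equals $VQ$ in case (I) and vanishes in case (II). In both cases $\|g-e^{i\theta}Q\|_r\le Cr^{-3}$ for some $\theta(t)$.

Set $u=e^{-i\omega t-i\gamma(t)}\psi$, with $\gamma$ fixed by $\langle g,u\rangle>0$, and let $\eta=u-g$. Assume for now that $\|\eta\|_r$ is small; it is then comparable to $d_r(\psi,g)$. We have
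\begin{equation}
i\dot\eta=\big(-\tfrac12\nabla^2+V+\omega+\Phi[u]+\dot\gamma\big)\eta+h,\qquad h=\big(\Phi[u]-\Phi[g]+\dot\gamma\big)g+f .
\end{equation}
Differentiating $\im\langle g,u\rangle=0$ gives $\dot\gamma\langle g,u\rangle=\re\langle(\Phi[g]-\Phi[u])g-f,u\rangle$. Hence $|\dot\gamma|\le C(\|\eta\|_r+\|f\|)$.

Consider the functional
\begin{equation}
\mathcal F=S(u)-S(g)-2\re\langle i\dot g,\eta\rangle+\langle\eta,(W-V)\eta\rangle .
\end{equation}
Equal norms imply $\langle g,\eta\rangle=-\|\eta\|^2/2$. The part $\tilde\eta$ of $e^{-i\theta}\eta$ orthogonal to $Q$ therefore differs from $e^{-i\theta}\eta$ by $O(\|\eta\|^2+r^{-3}\|\eta\|)$. Put $\mu=\langle\eta,W\eta\rangle$ and $\mathcal G=\mathcal L(\tilde\eta)+\mu$. By Eq.~\eqref{coerc}, $\mathcal G$ is comparable to $\|\eta\|_r^2$. A Taylor expansion gives
\begin{equation}
\mathcal F=[1+o(1)]\,\mathcal G+2\re\langle f,\eta\rangle ,
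\label{FG}
\end{equation}
where $o(1)$ is small when $1/r$ and $\|\eta\|_r$ are small.

Along solutions $dS(u)/dt=\langle u,\dot Vu\rangle$, and $\dot W=3\lambda W$. Differentiating $\mathcal F$, the terms $\langle\eta,\dot V\eta\rangle$ cancel and we obtain
\begin{equation}
\dot{\mathcal F}=3\lambda\mu+\im\int\bar\eta\,\nabla(W-V)\cdot\nabla\eta+2\im\langle(W-V)\eta,h\rangle+\mathcal R,
\label{Fdot}
\end{equation}
where, in the two cases,
\begin{equation*}
\mathcal R_{\rm I}=2\re\langle\dot VQ,\eta\rangle,\qquad
\mathcal R_{\rm II}=2\re\big\langle\dot g,F(u)-F(g)-DF(g)\eta\big\rangle+2\dot\gamma\re\langle F(g),i\eta\rangle .
\end{equation*}
This computation is done for smooth, rapidly decaying solutions. The integrated inequalities below extend to $\Sigma$ by continuity.

The last two terms of Eq.~\eqref{Fdot} are errors. We have $|V|\le CW$, $\|WQ\|\le Cr^{-3}$ and $\|g-e^{i\theta}Q\|_r\le Cr^{-3}$. It follows that $F(g)$ is $O(r^{-3})$ in the norm dual to $\|\cdot\|_r$, and that
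\begin{equation*}
|\langle(W-V)\eta,h\rangle|\le Cr^{-3}\|\eta\|_r\big(\|\eta\|_r+\|f\|\big).
\end{equation*}
By Eq.~\eqref{Hardy}, the Taylor remainder of $F$ is $O(\|\eta\|_r^2)$ in the norm $\|\cdot\|_r$. The errors are thus bounded by $Cr^{-3}\|\eta\|_r^2$, plus $C\lambda r^{-3}\|\eta\|_r$ in case (I) only. Note that $r^{-3}=o(\lambda)$.

In the second term of Eq.~\eqref{Fdot}, $|\nabla(W-V)|\le[4+o(1)]\,|x|/r^3$. The region $|x|<\Lambda$ contributes at most $C\Lambda r^{-3}\|\eta\|_r^2$. By Eq.~\eqref{far}, the exterior contributes at most
\begin{equation*}
4\sqrt{1+\epsilon}\;\lambda\sqrt{\mu\,\mathcal L(\tilde\eta)}+o(\lambda\mathcal G).
\end{equation*}
Now $3\mu+4\sqrt{\mu\mathcal L}\le4(\mu+\mathcal L)$, so for small $\epsilon$ the growth rate is as close to $4\lambda$ as we wish. Using Eq.~\eqref{FG} and Young's inequality, we conclude that for $r$ above some $r_*$,
\begin{equation}
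\dot{\mathcal F}\le5\lambda\mathcal F+C\lambda r^{-6}\quad\text{(I)},\qquad \dot{\mathcal F}\le5\lambda\mathcal F\quad\text{(II)}.
\end{equation}

In case (I) this reads $\frac{d}{dt}(r^5\mathcal F)\le C\frac{d}{dt}r^{-1}$. If $\psi=Q$ at $r=r_0$, then $\mathcal F$ starts from zero, so $\mathcal F\le Cr^{-6}$ and $\|\eta\|_r\le Cr^{-3}$. For $r_*$ large, a continuity argument removes the smallness assumption on $\eta$.

In case (II), $r^5\mathcal F$ does not increase. Two even solutions that stay within $Cr^{-3}$ of $Q$ therefore satisfy
\begin{equation}
d_r(\psi,\tilde\psi)\le C(r_1/r)^{5/2}\,d_{r_1}(\psi,\tilde\psi)\le Cr_1^{-1/2}r^{-5/2},\qquad r_*\le r\le r_1 .
\end{equation}
Taking $r_1=r_0$ shows that the released solitons form a Cauchy family in $\Sigma$, up to a phase, as $r_0\to\infty$. Taking $r_1\to\infty$ shows that the limit is unique. We have proved the following.

\begin{theorem}\label{th1}
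There are pure numbers $r_*$ and $C$ such that, on every incoming orbit with $\ell,r_s\le1$, a soliton released at any $r_0\ge r_*$ obeys
\begin{equation}
d_r(\psi,Q)\le Cr^{-3},\qquad d_r(\psi,\Psi)\le Cr_0^{-1/2}r^{-5/2},\qquad r_*\le r\le r_0 .
\end{equation}
Here $\Psi$, the incoming soliton, is the unique even unit-norm solution, up to a constant phase, with $d_r(\Psi,Q)=O(r^{-3})$ as $r\to\infty$.
\end{theorem}

\subsection{Radial fall and breaking time}

Let $\ell=0$ and $t<0$, and let $\psi$ be any unit-norm solution in $\Sigma$. Put $a_1=|t|^{-1/3}$, $a_2=a_3=|t|^{1/3}$ and $h_j=\dot a_j/a_j$, so that $|h_j|=1/(3|t|)$. Since each $a_je_j$ is a Jacobi field, the lens transformation
\begin{equation*}
\psi=(a_1a_2a_3)^{-1/2}\,e^{i\sum_jh_jx_j^2/2}\,v(t,x_1/a_1,x_2/a_2,x_3/a_3)
\end{equation*}
removes $V$. The equation for $v$ is Hamiltonian, with energy $T-D$, where
\begin{equation*}
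T=\sum_jT_j,\quad T_j=\frac{\|\partial_jv\|^2}{2a_j^2},\qquad
D=\sum_jD_j,\quad D_j=\frac12\iint|\psi(x)|^2|\psi(x')|^2\frac{(x_j-x_j')^2}{|x-x'|^3}.
\end{equation*}
The energy changes only through the $a_j$, so
\begin{equation}
\frac{d}{dt}(T-D)=-\sum_jh_j(2T_j-D_j)\le\frac{2T+D}{3|t|}.
\end{equation}
Equation~\eqref{Hardy} gives $\|\Phi\|_\infty\le2\sqrt{2T}$ and $D\le\sqrt{2T}$. Hence $Y=T-D+2$ satisfies $Y\ge1+T/2$ and $\dot Y\le(2Y+6\sqrt Y)/(3|t|)$. It follows that $(\sqrt Y+3)|t|^{1/3}$ does not increase, and
\begin{equation}
\|\Phi\|_\infty\le C|t|^{-1/3}\qquad\text{as } t\to0^- .
\end{equation}

This bound is integrable. By Eq.~\eqref{wdot}, the profile stays bounded and converges in $\Sigma$ to a limit $w_0$. Equation~\eqref{xAB} then gives the widths. Equation~\eqref{slab} with $J=\bar A_1$ gives $\sup n\le Cr^{1/2}$. This also bounds the fidelity, because $|\langle Q,\psi\rangle|\le\int\sqrt{n\,n_Q}\,dx_1$, where $n_Q$ is the line density of $Q$.

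For released solitons, all these constants are independent of $r_0$, since Theorem~\ref{th1} bounds the state at $r_*$. That theorem also keeps the fidelity above $1/2$ for $r\ge r_*$, after enlarging $r_*$ if necessary. Define the breaking time $\tau_B$ as the first proper time at which the fidelity equals $1/2$, and let $\tau_0$ be the proper time at $R=0$. We obtain:

\begin{theorem}\label{th2}
In the radial fall, the profile of every unit-norm solution in $\Sigma$ has a limit $w_0\in\Sigma$ as $r\to0$, and
\begin{equation}
\|x_1\psi\|\sim\sqrt{2/r}\;\|\partial_{\xi_1}w_0\|,\qquad
\|x_{2,3}\psi\|\sim\sqrt{2r}\;\|\xi_{2,3}w_0\|,\qquad
\mathcal C(\psi)+|\langle Q,\psi\rangle|^2\le Cr^{1/2}.
\end{equation}
The coefficients are nonzero. For a soliton released at any $r_0\ge r_*$, the quantity $\Omega(\tau_0-\tau_B)$ lies between two positive pure numbers. For the incoming soliton,
\begin{equation}
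\tau_B=\tau_0-\frac{b}{\Omega}
\label{tauB}
\end{equation}
exactly, with a pure number $b>0$.
\end{theorem}

The coefficients are nonzero because neither $\xi_j$ nor $\partial_{\xi_j}$ has a null vector in $L^2$. Equation~\eqref{tauB} holds because $\Psi$ is unique and its equation has no parameter.

The formula of Ref.~\cite{DC}, which uses a different definition of breaking, has the same form with $b=3\pi/8$. Its mass dependence is thus exact. The subsequent growth, however, is a power law and not an exponential. The product of the three widths even shrinks, as $r^{1/2}$.

\subsection{Deep flyby}

From now on $w_0$ denotes the limiting profile of the radial incoming soliton. It is a fixed function, with no free parameter other than a phase. Let $\psi$ be the incoming soliton on a flyby orbit, and let $w$ be its profile in the basis of Sec.~\ref{metric}B.

\emph{Before the pericenter.} Fix $t<0$. As $\ell\to0$, $w(t)$ tends in $\Sigma$, up to a phase, to the radial profile at the same time. Indeed, Theorem~\ref{th1} approximates both incoming solitons, uniformly in $\ell$, by solitons released at one very early time. On the remaining compact interval we use $K\to\bar K$, continuous dependence, and property (b).

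\emph{Through the pericenter.} By property (a),
\begin{equation}
\beta(t)\le C/\rb\le C|t|^{-2/3}
\label{inner}
\end{equation}
for all $t$, uniformly in $\ell$ and $\chi$. This is integrable across $t=0$. Self-gravity therefore has a uniformly small effect during the passage, however strong the compression.

\emph{Bounded $\chi$.} Suppose $\chi\to\chi_0<\infty$. Let $\mathcal N^\infty_t$ be the nonlinearity built from the limiting basis of property (b). It also obeys Eqs.~\eqref{Lip} and~\eqref{inner}.

The limiting equation $i\dot w^\infty=\mathcal N_t^\infty(w^\infty)$ is solved for $t\le0$ by the radial profile, with $w^\infty(0)=w_0$. Picard iteration continues this solution uniquely past $t=0$. It then exists for all $t>0$, where it corresponds to a solution of Eq.~\eqref{SP} with $K=\bar K$.

For each $t\ne0$, property (b) gives $\mathcal N_t(w^\infty(t))\to\mathcal N_t^\infty(w^\infty(t))$ in $\Sigma$. As long as $\|w-w^\infty\|_\Sigma\le1$, we have on any bounded interval starting at $t=-1$
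\begin{equation*}
\|(w-w^\infty)(t)\|_\Sigma\le\|(w-w^\infty)(-1)\|_\Sigma+\int_{-1}^t\big\|(\mathcal N_{t'}-\mathcal N_{t'}^\infty)(w^\infty)\big\|_\Sigma\,dt'+C\int_{-1}^t\frac{\|w-w^\infty\|_\Sigma}{|t'|^{2/3}}\,dt' .
\end{equation*}
The first term tends to zero for a suitable phase. So does the second, by dominated convergence. Gronwall's inequality gives $w\to w^\infty$.

Finally, to pass from the sheared basis~\eqref{shear} to the radial one, we multiply the profile by $\exp[-\frac i2\chi_0(\sigma_2\xi_2^2+\sigma_3\xi_3^2)]$.

\emph{Large $\chi$.} For $t\ge s_1\ell^3$, properties (a) and (c) give
\begin{equation}
\beta\le\frac{C}{r\,\max(r,\chi)^{3/4}},\qquad
\int_{s_1\ell^3}^\infty\beta\,dt\le C\int_0^\infty\frac{dr}{r^{1/2}\max(r,\chi)^{3/4}}\le C\chi^{-1/4}.
\label{outer}
\end{equation}
Given a small $\epsilon>0$, choose $t_1>0$ such that $t_1^{1/3}\le\epsilon$ and the radial profile at $-t_1$ is within $\epsilon$ of $w_0$. For $\ell$ small, $s_1\ell^3\le t_1$ and $\|w(-t_1)-w_0\|_\Sigma\le2\epsilon$ for a suitable phase. Equations~\eqref{inner} and~\eqref{outer} give
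\begin{equation*}
\int_{-t_1}^\infty\beta\,dt\le C(\epsilon+\chi^{-1/4}).
\end{equation*}
By Eq.~\eqref{Lip}, $\|\dot w\|_\Sigma\le C\beta\|w\|_\Sigma^3$. When $\epsilon$ and $1/\chi$ are small, a continuity argument therefore yields
\begin{equation}
\sup_{t\ge-t_1}\|w(t)-w_0\|_\Sigma\le C(\epsilon+\chi^{-1/4}),
\end{equation}
and $w(t)$ converges as $t\to\infty$. Equation~\eqref{slab} with $J=B_1$ or $B_2$ bounds the concentration. This completes the proof of our main result.

\begin{theorem}\label{th3}
Let $\psi$ be the incoming soliton on a flyby with $\delta\le\delta_0<1/8$.

(i) Saturation. If $\ell\to0$ and $\chi\to\chi_0<\infty$, then for each $t>0$, $\psi(t)$ converges in $\Sigma$, up to a phase, to $\psi^{\chi_0}(t)$. This is the unique solution of Eq.~\eqref{SP} with $K=\bar K$ on $t>0$ whose profile in the radial basis starts from
\begin{equation}
w(0^+)=\exp\big[i\chi_0\big(\xi_2^2-\tfrac12\xi_3^2\big)\big]\,w_0 .
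\label{map}
\end{equation}

(ii) Complete disruption. There are $\ell_0,\chi_1,C>0$ such that, for $\ell\le\ell_0$ and $\chi\ge\chi_1$, the profile converges in $\Sigma$ as $t\to+\infty$, and
\begin{equation}
\mathcal C(\psi(t))\le\frac{C}{r\max(r,\chi)}\qquad\text{for all } t\ge s_1\ell^3 .
\end{equation}
As $\ell\to0$ and $\chi\to\infty$, the final profile tends to $w_0$, up to a phase.

(iii) Sharpness. Along any sequence of flybys with $\ell\to0$, the concentration at a fixed time $t>0$ tends to zero if and only if $\chi\to\infty$.
\end{theorem}

Part (iii) follows from the other two. If $\chi$ does not tend to infinity, it has a finite limit $\chi_0$ along a subsequence, and $\mathcal C(\psi^{\chi_0}(t))>0$. The same proof applies to a soliton released at a fixed $r_0$, with the corresponding $w_0$.

Equation~\eqref{map} has a simple meaning. The variable $\xi_1$ is the offset of a particle's orbital energy, and $\xi_2,\xi_3$ are the offsets of its angular momentum. The relativistic phase shift of a parabolic orbit is $3\pi r_s/|\boldsymbol\ell|$ to first order in $r_s$, and the exponent in Eq.~\eqref{map} is its quadratic Taylor term.

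Part (ii) shows that, for large $\chi$, the debris keeps the universal energy and angular momentum distribution $|w_0|^2$. The frozen-in picture~\cite{SKR,SSL} is then exact, provided that the frozen state is $w_0$ and not the undisturbed soliton.

\section{The astrophysical scenario}\label{astro}

In the radial fall the horizon is crossed at $\tau_0-2R_s/(3c)$. By Eq.~\eqref{tauB}, the incoming soliton breaks outside the horizon exactly when
\begin{equation}
M^2M_{BH}<\frac{3b}{4}\Big(\frac{\hbar c}{Gm}\Big)^3 .
\end{equation}

If $R_t\gg R_s$, the radius~\eqref{Rchi} satisfies $R_s\ll R_\chi\ll R_t$ and divides deep flybys into two classes.
\begin{itemize}
\item For $R_\chi\ll R_p\ll R_t$, the condensate emerges in the state $\psi^0$, whatever the pericenter. The peak tide grows as $(R_t/R_p)^3$, but does no further damage. In Newtonian gravity every deep flyby is of this kind.
\item For $R_p\ll R_\chi$, outside the capture region, no remnant survives. Relativity thus decides the outcome even when $R_p\gg R_s$ and the precession angle is small.
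\end{itemize}

As an example, take $m=10^{-5}\,$eV, $M=10^{-13}M_\odot$ and $M_{BH}=4\times10^6M_\odot$. Then
\begin{equation*}
a\simeq2.6\times10^6\,\text{m},\qquad R_t\simeq760\,R_s,\qquad R_\chi\simeq20\,R_s .
\end{equation*}

Equation~\eqref{SP} itself requires the condensate to be small compared with $R$. Its length is of order $a/\ell$ at the pericenter and $ar\max(r,\chi)$ afterwards. We therefore estimate that the model applies when $\ell^3\gg a/R_t$ and $\max(r,\chi)\ll R_t/a$. In the example, $a/R_t\simeq3\times10^{-7}$, while $\ell^3>10^{-3}$ on every flyby.

\section{The laboratory analog}\label{lab}

In the optical trap proposed in Ref.~\cite{DC}, self-gravity really is a fixed well $\frac12\varpi^2|x|^2$, and modulated beams supply $K(t)$. The reflection and shear of Sec.~\ref{metric} can be tested there, because the limiting problem is solvable.

With $K=\bar K$, each direction obeys $\ddot z+(\varpi^2+\bar K_{jj})z=0$. The solutions are the Bessel functions $z_\pm=|t|^{1/2}\mathrm J_{\pm\nu}(\varpi|t|)$, with $\nu=5/6$ along $e_1$ and $\nu=1/6$ along $e_2$ and $e_3$. Near $t=0$, $z_-$ behaves like $\bar A_1$ or $\bar B_{2,3}$, and $z_+$ like $\bar B_1$ or $\bar A_{2,3}$. The power laws of Theorem~\ref{th2} therefore hold within the HNA as well.

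Equations~\eqref{radial} and~\eqref{shear} continue these solutions across $t=0$ as $z_+\to z_+$ and $z_-\to-z_-+k_jz_+$. Matching the leading powers gives
\begin{equation}
k_1=0,\qquad k_{2,3}=\sigma_{2,3}\,k,\qquad k=\chi\Big(\frac{3}{2\varpi}\Big)^{1/3}\frac{\Gamma(7/6)}{\Gamma(5/6)} .
\end{equation}
The incoming positive-frequency mode is the Hankel combination $z_--e^{-i\pi\nu}z_+$. Decomposing its continuation into Hankel functions, we find a negative-frequency amplitude of modulus $|\cos\pi\nu-k_j/2|/\sin\pi\nu$.

A gas prepared in the trap ground state thus ends with the following mean numbers of quanta per atom:
\begin{equation}
\bar n_1=3,\qquad \bar n_2=(\sqrt3+2k)^2,\qquad \bar n_3=(\sqrt3-k)^2 .
\end{equation}
An infinitely deep Newtonian flyby leaves exactly three quanta in each direction, for any trap frequency. The relativistic term heats the two transverse modes unequally, and leaves the vertical one unexcited when $k=\sqrt3$.

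\section{Conclusions}\label{concl}

We have followed a dark matter soliton through the tidal field of a Schwarzschild black hole with its full self-gravity. The soliton survives down to the tidal radius and forgets where it was released. In a radial fall it breaks according to an exact scaling law and then deforms by powers of the radius. In a deep flyby the outcome depends only on $\chi$. Newtonian tides saturate, while differential precession destroys the soliton completely once $R_p\ll R_s^{2/3}R_t^{1/3}$.

Our proofs do not supply numerical values for $b$, $\ell_0$ or $\chi_1$. They also do not decide whether a permanent remnant forms at small $\chi$, as it can in Newtonian simulations of stars~\cite{NC}. Theorem~\ref{th3} reduces that question to the late-time behavior of the one-parameter family $\psi^\chi$. Rotating black holes, contact interactions, and orbits at the edge of capture remain to be treated.

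\end{document}
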